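\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Non-density of multidimensional LS-sequences]{A short proof of the non-density theorem for multidimensional LS-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbone's LS-sequences are analogues of the van der Corput sequence, built from the positive solution $\beta$ of $L\beta+S\beta^2=1$. Aistleitner, Hofer and Ziegler proved that a pair of low-discrepancy LS-sequences with $S_1,S_2\geq 1$ is not dense in $[0,1]^2$ if a non-trivial power of $\beta_1$ is a rational multiple of a power of $\beta_2$. We give a one-page proof, directly from the definition. It rests on the observation that the position of the $N$-th point nearly determines $NS\beta$ modulo~1. The proof needs only the weaker assumption that $\beta_1$ and $\beta_2$ generate the same quadratic field.
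\end{abstract}

\maketitle

\section{Introduction and statement of results}

We write $\|y\|$ for the distance from a real number $y$ to the nearest integer. A sequence in $[0,1)^d$ is \emph{uniformly distributed modulo 1} if it visits every axis-parallel box with asymptotic frequency equal to the volume of the box. Such sequences serve as nodes in Quasi-Monte Carlo integration, and they are necessarily dense. The standard example is the Halton sequence, whose coordinates are van der Corput sequences in pairwise coprime bases (see~\cite{kn}). This note concerns the same construction for the LS-sequences of Carbone~\cite{carbone}, which come from a variant of Kakutani's splitting procedure.

\begin{definition}[LS-sequence of partitions]
Let $L\geq 1$ and $S\geq 0$ be integers with $L+S\geq 2$, and let $\beta\in(0,1)$ satisfy $L\beta+S\beta^2=1$. Let $\rho$ be the partition of $[0,1)$ into $L$ half-open intervals of length $\beta$ followed by $S$ of length $\beta^2$. Put $\rho^0\omega=\{[0,1)\}$, and obtain $\rho^{n+1}\omega$ from $\rho^n\omega$ by replacing each interval of maximal length by a scaled copy of $\rho$.
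\end{definition}

Thus $\rho^n\omega$ consists of $l_n$ \emph{long} intervals of length $\beta^n$ and $s_n$ \emph{short} intervals of length $\beta^{n+1}$, where
\begin{equation}\label{eq:rec}
l_0=1,\qquad s_0=0,\qquad l_{n+1}=Ll_n+s_n,\qquad s_{n+1}=Sl_n.
\end{equation}
The total number of intervals is $t_n=l_n+s_n$.

\begin{definition}[LS-sequence of points]
Let $0=d_0<d_1<\dots<d_{L+S-1}$ be the left endpoints of $\rho$. The points $\xi^N=\xi^N_{L,S}$ are defined by $\xi^0=0$ and, for $n=0,1,2,\dots$, by
\begin{equation}\label{eq:def}
\xi^{\,t_n+(j-1)l_n+r}=\xi^r+\beta^nd_j\qquad(1\leq j<L+S,\quad 0\leq r<l_n).
\end{equation}
\end{definition}

This is Carbone's ordering, as used in~\cite[Definition~4]{ahz}.\footnote{There the translations by $\beta^nd_j$ are called $\psi^{n+1}_{1,0},\dots,\psi^{n+1}_{L,0},\psi^{n+1}_{L,1},\dots,\psi^{n+1}_{L,S-1}$. The last subscript is misprinted as $S$ in the arXiv version, whose numbering we follow.} The indices on the left of \eqref{eq:def} run once through $t_n,\dots,t_{n+1}-1$. In particular $\xi^1=\beta$.

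\begin{definition}
The $d$-dimensional LS-sequence in base $\mathcal B=((L_1,S_1),\dots,\allowbreak(L_d,S_d))$ consists of the points $\xi_{\mathcal B}^N=(\xi^N_{L_1,S_1},\dots,\xi^N_{L_d,S_d})$, $N\geq0$. The number $\beta$ belonging to $(L_i,S_i)$ is denoted by $\beta_i$.
\end{definition}

A one-dimensional LS-sequence has low discrepancy when $L\geq S$~\cite{carbone}. Nevertheless, Carbone, Iac\`o and Vol\v{c}i\v{c}~\cite{civ} observed numerically that some pairs, such as $\mathcal B=((1,1),(4,1))$, are badly distributed. Aistleitner, Hofer and Ziegler~\cite[Theorem~1]{ahz} explained this example by proving non-density under condition (i) of the following theorem.

\begin{theorem}\label{th1}
Let $\mathcal B=((L_1,S_1),(L_2,S_2))$ with $L_i\geq S_i\geq 1$. Suppose that
\begin{itemize}
\item[(i)] $\beta_1^a/\beta_2^b\in\Q$ for some integers $a,b$, not both zero,
\end{itemize}
or, more generally, that
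\begin{itemize}
\item[(ii)] $\Q(\beta_1)=\Q(\beta_2)$.
\end{itemize}
Then for all large $k$ the box $[0,\beta_1^k)\times[\beta_2,\beta_2+\beta_2^k)$ contains no point $\xi^N_{\mathcal B}$. Hence the sequence is neither dense nor uniformly distributed in $[0,1]^2$.
\end{theorem}

In~\cite{ahz} the exponents are written $k+1$ and $m+1$, and the vacuous relation with $a=b=0$ is tacitly excluded. Condition (ii) is strictly weaker than (i); see Remark~\ref{rem:weaker}. Projecting onto two coordinates gives the result in every dimension.

\begin{corollary}
Let $\mathcal B=((L_1,S_1),\dots,(L_d,S_d))$ with $L_i\geq S_i\geq1$. If two of the $d$ components satisfy {\rm(i)} or {\rm(ii)}, then $(\xi^N_{\mathcal B})_{N\geq0}$ is not dense in $[0,1]^d$.
\end{corollary}

The proof in~\cite{ahz}, which is the only earlier one we know of, uses seven lemmas. It constructs a numeration system with unique expansions, counts the points in an elementary interval in two ways, derives an exact formula for the local discrepancy, and eliminates unknowns from the resulting equations. We keep its choice of a small box whose sides start at points with different indices, and its use of the decay of $(S\beta)^n$. The simplification is to estimate $NS\beta$ modulo~1 directly. Then no points have to be counted, and uniqueness of expansions, the discrepancy formula and the elimination all become unnecessary.

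The principle behind this estimate is classical: in a Pisot numeration system the low digits of $N$ locate the $N$-th iterate of a rotation. It appears in the work of Rauzy~\cite{rauzy} and in Host's construction of eigenfunctions for substitutions~\cite{host}. Drmota~\cite{drmota} and Thuswaldner~\cite[Proposition~3.1]{thus} used it to bound the discrepancy of Halton-type sequences in Fibonacci and $m$-bonacci bases, and Wei\ss~\cite{weiss} related LS-sequences with $S=1$ to Kronecker sequences. Hofer, Iac\`o and Tichy~\cite{hit} deduced uniform distribution of certain $\beta$-adic Halton sequences from the absence of common eigenvalues. Our argument is an elementary version of the opposite implication. It uses no result from these papers.

The second theorem of~\cite{ahz} also follows from our first lemma, by the same congruence argument as there.

\begin{theorem}[{\cite[Theorem~2]{ahz}}]\label{th2}
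If $\mathcal B=((L_1,S_1),(L_2,S_2))$ and the four parameters have a common divisor $g>1$, then $(\xi^N_{\mathcal B})_{N\geq0}$ is not dense in $[0,1]^2$.
\end{theorem}

Section~\ref{sec:points} contains two lemmas on one-dimensional sequences, and the theorems are deduced in Section~\ref{sec:proofs}.

\section{Points in elementary intervals}\label{sec:points}

An \emph{elementary interval of level $n$} is an interval of $\rho^n\omega$. The points $\xi^0,\dots,\xi^{t_n-1}$ are the $t_n$ left endpoints of these intervals, and the first $l_n$ of them belong to the long ones. Indeed, this is clear for $n=0$. If it holds for $n$, then \eqref{eq:def} lists exactly the new endpoints of $\rho^{n+1}\omega$. The long intervals of $\rho^{n+1}\omega$ start at the old points and at the new points with $j<L$, and these come first in the sequence.

\begin{lemma}\label{lem:sum}
Let $I$ be an elementary interval of level $k$ with left endpoint $\xi^x$, and let $\xi^N\in I$. Then $N-x$ is a finite, possibly empty, sum of terms $l_{n+1}+c_nl_n$, with distinct $n\geq k$ and integers $-L<c_n<S$.
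\end{lemma}

\begin{proof}
If $N<t_k$, then $\xi^N$ is a left endpoint of $\rho^k\omega$, so $N=x$. Otherwise $N=t_n+(j-1)l_n+r$ as in \eqref{eq:def}, with $n\geq k$. The points $\xi^N$ and $\xi^r$ lie in the same interval $[\xi^r,\xi^r+\beta^n)$ of $\rho^n\omega$. As $\rho^n\omega$ refines $\rho^k\omega$, we get $\xi^r\in I$. Moreover, by \eqref{eq:rec},
\[
N-r=s_n+jl_n=l_{n+1}+(j-L)l_n.
\]
Now repeat the argument with $r$ in place of $N$. Since $r<t_n$, the value of $n$ decreases at each step.
\end{proof}

\begin{lemma}\label{lem:rot}
Let $L\geq S\geq1$ and put $\gamma=S\beta$. Then $0<\gamma<1$, and in the situation of Lemma~\ref{lem:sum} we have
\[
\|(N-x)\gamma\|\leq\frac{L\gamma^{k+1}}{1-\gamma}.
\]
\end{lemma}

\begin{proof}
The equation $L\beta+S\beta^2=1$ gives $0<\gamma\leq L\beta<1$ and $\gamma^2+L\gamma=S$. Hence, by \eqref{eq:rec},
\[
\gamma l_{n+1}-s_{n+1}=(L\gamma-S)l_n+\gamma s_n=-\gamma(\gamma l_n-s_n),
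\]
and so $\|\gamma l_n\|\leq|\gamma l_n-s_n|=\gamma^{n+1}$. Since $|c_n|\leq L-1$, each term in Lemma~\ref{lem:sum} satisfies $\|(l_{n+1}+c_nl_n)\gamma\|\leq L\gamma^{n+1}$. Summing over $n\geq k$ gives the bound.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{th1}]
The number $\gamma_i=S_i\beta_i\in(0,1)$ is a root of the monic polynomial $X^2+L_iX-S_i$, so it is a quadratic irrational. Its conjugate $\gamma_i'=-L_i-\gamma_i$ has a different absolute value. Hence no power of $\gamma_i$, or of $\beta_i$, with non-zero exponent is rational. Under (i), the quadratic fields $\Q(\beta_1)$ and $\Q(\beta_2)$ therefore share an irrational number, and so they coincide. Thus (i) implies (ii).

Assume (ii). Then $\gamma_2\in\Q+\Q\gamma_1$, so there are integers $p$ and $q\geq1$ with $q\gamma_2\equiv p\gamma_1\pmod 1$. For every integer $N$ it follows that
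\begin{equation}\label{eq:cong}
q\gamma_2\equiv p\,N\gamma_1-q\,(N-1)\gamma_2\pmod 1.
\end{equation}
Let $k\geq2$. Then $l_k\geq2$ in both components, so the sides $[0,\beta_1^k)$ and $[\beta_2,\beta_2+\beta_2^k)$ of the box are elementary intervals of level $k$, with left endpoints $\xi^0_{L_1,S_1}$ and $\xi^1_{L_2,S_2}$. If the box contains some $\xi_{\mathcal B}^N$, then \eqref{eq:cong} and Lemma~\ref{lem:rot} give
\begin{equation}\label{eq:final}
\|q\gamma_2\|\leq |p|\,\frac{L_1\gamma_1^{k+1}}{1-\gamma_1}+q\,\frac{L_2\gamma_2^{k+1}}{1-\gamma_2}.
\end{equation}
The left side is a positive constant because $\gamma_2$ is irrational, while the right side tends to $0$ as $k\to\infty$. So for large $k$ the box contains no point of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By \eqref{eq:rec}, in both components $g$ divides $l_n$ for all $n\geq1$. Since $L_2\geq2$, both sides of the box $[0,\beta_1)\times[\beta_2,2\beta_2)$ are elementary intervals of level~$1$. If $\xi^N_{\mathcal B}$ were in this box, Lemma~\ref{lem:sum} would show that $g$ divides both $N$ and $N-1$.
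\end{proof}

\begin{remark}
The empty box is explicit. For $\mathcal B=((1,1),(4,1))$ we have $\gamma_1=(\sqrt5-1)/2$ and $\gamma_2=\sqrt5-2$, so we can take $p=2$ and $q=1$. For $k=6$ the left side of \eqref{eq:final} exceeds $0.23$ and the right side is less than $0.19$. Hence the sequence avoids $[0,\beta_1^6)\times[\beta_2,\beta_2+\beta_2^6)$.
\end{remark}

\begin{remark}\label{rem:weaker}
For $\mathcal B=((3,2),(8,1))$ we have $\gamma_1=(\sqrt{17}-3)/2$ and $\gamma_2=\sqrt{17}-4$, so (ii) holds. Neither theorem of~\cite{ahz} covers this base. The parameters have no common divisor greater than $1$. A relation as in (i) would have $a\neq0$, say $a>0$, and dividing it by its conjugate would give $(\gamma_1/\gamma_1')^a=(\gamma_2/\gamma_2')^b$. As $\gamma_2$ is a unit, $\gamma_1/\gamma_1'$ would be an algebraic integer. But its trace is $-13/2$.
\end{remark}

\end{document}
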